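\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Outer billiards with contraction]
{A short proof of asymptotic periodicity in outer billiards with contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Gaiv\~ao's theorem that the outer
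billiard about a convex polygon $P$ with contraction $\la\in(0,1)$ is
asymptotically periodic for almost every $(P,\la)$. The proof yields more: for
every $P$, the exceptional values of $\la$ form a set of Hausdorff dimension
zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of outer billiards goes back to Day and Moser \cite{D47,M78}. This
paper concerns a dissipative version of the polygonal case. Let $P\subset\Cc$
be a convex polygon with corners $v_1,\dots,v_d$, $d\geq3$, listed
counterclockwise and indexed modulo $d$, and put $X:=\Cc\setminus P$. Let $A_k$
be the open cone of points $z\in X$ such that $P\setminus\{v_k\}$ lies strictly
to the left of the line directed from $z$ to $v_k$. The cones $A_1,\dots,A_d$
are disjoint, and they cover $X$ except for the \emph{singular set} $\SSS$,
which consists of $d$ half-lines prolonging the sides of $P$. For
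$\la\in(0,1)$, the \emph{outer billiard map of $P$ with contraction $\la$} is
the map $T_{P,\la}\colon X\setminus\SSS\to X$ given by
\begin{equation}\label{eq:T}
T_{P,\la}(z)=-\la z+(1+\la)v_k,\qquad z\in A_k.
\end{equation}
A point of $X$ is \emph{non-singular} if all its forward iterates are defined.

\begin{definition}
The map $T_{P,\la}$ is \emph{asymptotically periodic} if it has finitely many
periodic orbits and every non-singular point has one of them as its
$\omega$-limit set.
\end{definition}

Asymptotic periodicity holds for every $\la$ when $P$ is a triangle, a
parallelogram or a regular hexagon \cite{DGG15,J15b}. It can fail: Jeong
\cite{J15} found quadrilaterals and contractions for which there is an
attracting Cantor set. Gaiv\~ao \cite[Theorem~1.1]{G17} proved that it holds
for Lebesgue almost every pair $(P,\la)\in\PP_d\times(0,1)$, where
$\PP_d\subset\Cc^d$ is the open set of convex $d$-gons. We give a simpler proof
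of his theorem, in the following stronger form.

\begin{theorem}\label{th:main}
For every convex polygon $P$, the set of $\la\in(0,1)$ for which $T_{P,\la}$ is
not asymptotically periodic has Hausdorff dimension zero. Moreover,
$T_{P,\la}$ is asymptotically periodic for almost every
$(P,\la)\in\PP_d\times(0,1)$.
\end{theorem}

The first assertion applies in particular to the regular polygons, about which
a statement for almost every $P$ gives no information.

The proof in \cite{G17} rests on two estimates, both uniform over an open set
of parameters. The first bounds the number of itineraries of all the maps near
a given one, and requires the exclusion of singular connections. The second is
a \L{}ojasiewicz-type inequality for polynomials. It is derived from a
higher-order form of the transversality of \cite{S95}, the bounds on multiple
roots in \cite{BBBP98} and Markov's inequality, and it is applied to polygons
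in general position. Estimates of these two kinds are also the hypotheses (E)
and (T) of the general criterion of Gaiv\~ao and Pires \cite{GP24}. For
piecewise affine maps of the interval satisfying a generic condition, Gaiv\~ao
and Nogueira \cite{GN20} showed that the exceptional slopes have Hausdorff
dimension zero, again by counting the itineraries of all nearby maps. See
\cite{BD09,JL24} for other genericity results on piecewise contractions.

Our argument needs neither uniform estimate. From \cite{G17} we keep the idea
of combining the slow growth of itineraries with an expansion, in powers of
$\la$, of the distance to a side of $P$. Working with one map at a time, we
show that if $\la$ is exceptional, then $-\la$ is a zero of a power series
whose coefficient sequence has zero entropy. We then sort such zeros into
countably many classes, according to their multiplicity and to the set of
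blocks of one suitable length that occur among the coefficients. The members of
a class are exponentially close to the roots of a small family of polynomials,
and a Borel--Cantelli argument concludes the proof.

Section~\ref{sec:itineraries} contains the dynamical part of the argument and
Section~\ref{sec:series} the result on power series. They are combined in
Section~\ref{sec:proof}. None of the results quoted above is used.

\section{Itineraries}\label{sec:itineraries}

In this section $(P,\la)$ is fixed and $T:=T_{P,\la}$. Let $L_j$ be the line
through $v_j$ and $v_{j+1}$, and let $L:=L_1\cup\dots\cup L_d$, so that
$\SSS\cup\partial P\subset L$. Let $h_j\colon\Cc\to\Rr$ be the signed distance
to $L_j$, positive inside $P$. Thus $h_j(v_k)=0$ for $k\in\{j,j+1\}$, and
$h_j(v_k)>0$ for the other vertices. The vertices $v_{k-1}$ and $v_{k+1}$ lie
strictly to the left of the line from $z$ to $v_k$ exactly when $h_{k-1}(z)<0$
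and $h_k(z)>0$, respectively. Hence
\begin{equation}\label{eq:cones}
A_k=\{z\in\Cc\colon h_{k-1}(z)<0<h_k(z)\}.
\end{equation}

Let $T_k\colon\Cc\to\Cc$ be the affine map on the right-hand side of
\eqref{eq:T}. For a word $w=(i_0,\dots,i_{n-1})$ put
$T_w:=T_{i_{n-1}}\circ\dots\circ T_{i_0}$, the empty word giving the identity.
Since $h_j$ is affine, $h_j(T_kz)=-\la h_j(z)+(1+\la)h_j(v_k)$, and by
induction
\begin{equation}\label{eq:height}
h_j(T_wz)=(-\la)^nh_j(z)+(1+\la)\sum_{r=0}^{n-1}(-\la)^r\,h_j(v_{i_{n-1-r}}).
\end{equation}

Put $R:=\frac{1+\la}{1-\la}\max_k|v_k|$ and $K:=\{z\in\Cc\colon|z|<2R\}$. As
$|T_kz|-R\leq\la(|z|-R)$, each $T_k$ maps $K$ into itself, and the orbit of
every non-singular point enters $K$.

\begin{definition}
A point $z$ has \emph{itinerary} $(i_0,\dots,i_{n-1})$ \emph{of order} $n$ if
$T^rz\in A_{i_r}$ for $0\leq r<n$. We write $\II_n$ for the set of itineraries
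of order $n$ of points of $K$, and $K_n$ for the set of all $T^nz$, where
$z\in K$ has an itinerary of order $n$. The pair $(P,\la)$ is
\emph{exceptional} if $\dist(K_n,L)=0$ for every $n\geq1$.
\end{definition}

By the invariance of $K$, we have $K_{n+1}\subset K_n$, and any $m$ consecutive
symbols of a word in $\II_n$ form a word in $\II_m$.

The next two lemmas are known in substance, and we include their short proofs.
The first is a standard criterion; compare \cite{CGMU16} and
\cite[Lemma~2.5]{G17}. The second is an instance of the vanishing of entropy
proved in \cite{B01,KR06}, and we argue as in \cite{G17,GN20}, but for a single
map.

\begin{lemma}\label{lem:criterion}
If $(P,\la)$ is not exceptional, then $T$ is asymptotically periodic.
\end{lemma}

\begin{proof}
Choose $n\geq1$ with $\delta:=\dist(K_n,L)>0$, and let $Y:=\overline{K_n}$.
Since $K_n\subset X$ and $\partial P\subset L$, the set $Y$ is a compact subset
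of $X\setminus L$. So $T$ is defined and continuous on $Y$, and $T(Y)\subset Y$
because $T(K_n)=K_{n+1}\subset K_n$. The orbit of every non-singular point
enters $Y$. If $x,y\in Y$ and $|x-y|<\delta$, then the segment $[x,y]$ misses
$L$, so $x$ and $y$ lie in the same cone by \eqref{eq:cones}. By induction,
\begin{equation}\label{eq:contract}
|T^rx-T^ry|=\la^r|x-y|\qquad\text{for all }r\geq0.
\end{equation}
Hence distinct periodic points, all of which lie in $Y$, are at least $\delta$
apart, and there are finitely many of them. By compactness, the orbit of any
non-singular point $z$ contains a point $y\in Y$ with $|T^py-y|<\delta$ for
some $p\geq1$. By \eqref{eq:contract}, $(T^{rp}y)_{r\geq0}$ is a Cauchy
sequence. Its limit $x\in Y$ satisfies $T^px=x$, and the $\omega$-limit set of
$z$ is the orbit of $x$.
\end{proof}

\begin{lemma}\label{lem:entropy}
For every $\rho>1$ we have $\#\II_n<\rho^n$ for all large $n$.
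\end{lemma}

\begin{proof}
Fix $m$ with $3^d<\rho^m$. By \eqref{eq:cones}, the itinerary of order $m$ of a
point $z$, if it has one, is determined by the signs ($+$, $0$ or $-$) of the
numbers $h_j(T_uz)$, where $1\leq j\leq d$ and $u$ runs over the words of
length less than $m$. By \eqref{eq:height}, it is therefore determined by the
signs of the numbers $h_j(z)-c$, where $c$ runs over a finite set $C\subset\Rr$
independent of $z$. Choose $\tau>0$ such that no closed interval of length
$\tau$ contains two points of $C$. On a set of diameter less than $\tau$, each
$h_j$ takes its values in such an interval, and so produces at most three
patterns of signs. Thus the points of the set have at most $3^d$ itineraries of
order $m$.

Once $\la^n\diam K<\tau$, this applies to $T_w(K)$ for each $w\in\II_n$, and
gives $\#\II_{n+m}\leq3^d\,\#\II_n$. Hence $\#\II_n=O(3^{dn/m})=o(\rho^n)$.
\end{proof}

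\begin{definition}
A sequence $(c_r)_{r\geq0}$ has \emph{zero entropy} if, for every $\rho>1$, the
number of distinct blocks $(c_r,\dots,c_{r+m-1})$, $r\geq0$, is less than
$\rho^m$ for all large $m$.
\end{definition}

Let $F_P:=\{h_j(v_k)\colon1\leq j,k\leq d\}$. This finite set does not depend
on $\la$.

\begin{proposition}\label{prop:series}
If $(P,\la)$ is exceptional, then there is a sequence $(c_r)_{r\geq0}$ in
$F_P$, of zero entropy and not identically zero, such that
$$
\sum_{r=0}^\infty c_r(-\la)^r=0.
$$
\end{proposition}

\begin{proof}
For each $n$ choose $z_n\in K$ with $\dist(T^nz_n,L)<1/n$, and write its
itinerary of order $n$ with decreasing indices, as
$(i^{n}_{n-1},\dots,i^{n}_1,i^{n}_0)$. By a diagonal argument there is a
subsequence of values of $n$ along which $h_j(T^nz_n)\to0$ for a fixed $j$ and,
for each $r$, the symbol $i^n_r$ is eventually equal to some $i_r$. Put
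$c_r:=h_j(v_{i_r})$. Passing to the limit in \eqref{eq:height} gives
$\sum_rc_r(-\la)^r=0$. Moreover,
\begin{equation}\label{eq:blocks}
(i_{r+m-1},\dots,i_r)\in\II_m\qquad\text{for all }r\geq0,\ m\geq1,
\end{equation}
so $(c_r)$ has zero entropy by Lemma~\ref{lem:entropy}.

Suppose that all the $c_r$ vanish, that is, $i_r\in\{j,j+1\}$ for all $r$. We
rule this out as in \cite[Lemma~2.4]{G17}. Consecutive symbols of an itinerary
differ, because $h_k$ is positive on $A_k$ and negative on $T_k(A_k)$. So by
\eqref{eq:blocks}, for each $n\geq1$ some $z\in K$ has the alternating
itinerary $(j,j+1,\dots,j,j+1,j)$ of order $2n+1$. Now
$$
h_{j-1}(T_{j+1}T_jx)=\la^2h_{j-1}(x)+a,\qquad
a:=(1+\la)h_{j-1}(v_{j+1})>0,
$$
for every $x\in\Cc$. Therefore
$h_{j-1}(T^{2n}z)\geq a-\la^{2n}\sup_K|h_{j-1}|$, which is positive for large
$n$. By \eqref{eq:cones}, this contradicts $T^{2n}z\in A_j$.
\end{proof}

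\section{Zeros of power series}\label{sec:series}

Given a finite set $F\subset\Rr$, let $Z_F$ be the set of all zeros in $(-1,1)$
of non-zero power series $\sum_{r\geq0}c_rx^r$ whose coefficients lie in $F$
and form a sequence of zero entropy. The following theorem is a counterpart of
the known fact that the numbers with a zero-entropy expansion in a fixed
integer base form a set of dimension zero (see \cite{MM12}). Here the sum of
the series is fixed and the base varies. We write $\HH^s$ for $s$-dimensional
Hausdorff measure.

\begin{theorem}\label{th:zeros}
The set $Z_F$ has Hausdorff dimension zero.
\end{theorem}

\begin{proof}
Fix $s>0$ and $b\in(0,1)$. It suffices to show that $\HH^s(Z_F\cap(-b,b))=0$.

Consider the countably many triples $(k,m,W)$, where $k\geq0$ and $m\geq1$ are
integers and $W\subset F^m$ satisfies $\#W<b^{-sm}$. Given such a triple and
$n\geq1$, take all polynomials $\sum_{r<nm}c_rx^r$ for which
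$(c_0,\dots,c_{nm-1})$ is a concatenation of $n$ words of $W$. Differentiate
them $k$ times, discard the zero polynomial, and let $Q_n$ be the set of real
roots of those that remain. Then $\#Q_n\leq nm\,(\#W)^n$. Let $Z(k,m,W)$ be the
set of points lying within $b^{nm}$ of $Q_n$ for infinitely many $n$. Since
$b^{sm}\,\#W<1$,
$$
\sum_{n=1}^\infty\#Q_n\,(2b^{nm})^s\leq
2^sm\sum_{n=1}^\infty n\,(b^{sm}\,\#W)^n<\infty.
$$
For every $N$, the intervals of radius $b^{nm}$ about the points of $Q_n$,
$n\geq N$, cover $Z(k,m,W)$. Hence $\HH^s(Z(k,m,W))=0$. It remains to show that
each $x\in Z_F\cap(-b,b)$ belongs to one of these sets.

Let $f$ be a power series, as in the definition of $Z_F$, with $f(x)=0$. Since
$f$ is analytic in $(-1,1)$ and not identically zero, there is $k\geq0$ such
that $g:=f^{(k)}$ satisfies $g(x)=0\neq g'(x)$. By zero entropy, there is $m$
such that the set $W$ of blocks of length $m$ in the coefficient sequence of
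$f$ satisfies $\#W<b^{-sm}$. Let $g_n$ be the $k$-th derivative of the sum of
the first $nm$ terms of $f$, and choose $a$ with $|x|<a<b$. On $[-a,a]$,
$$
|g-g_n|\leq\max_{c\in F}|c|\sum_{r\geq nm}r^ka^{r-k}=o(b^{nm})
\qquad\text{as }n\to\infty.
$$
Consequently,
$$
g_n(x\pm b^{nm})=\pm g'(x)\,b^{nm}+o(b^{nm}).
$$
For all large $n$ these two values have opposite signs. So $g_n$ is a non-zero
polynomial with a root within $b^{nm}$ of $x$, and this root belongs to $Q_n$.
Thus $x\in Z(k,m,W)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Let $\EE\subset\PP_d\times(0,1)$ be the set of exceptional pairs. By
Lemma~\ref{lem:criterion}, $T_{P,\la}$ is asymptotically periodic whenever
$(P,\la)\notin\EE$. For every $P$, Proposition~\ref{prop:series} gives
$$
\{\la\in(0,1)\colon(P,\la)\in\EE\}\subset-Z_{F_P},
$$
and this set has Hausdorff dimension zero by Theorem~\ref{th:zeros}. This
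proves the first assertion.

The second follows from Fubini's theorem once we know that $\EE$ is measurable.
For integers $n,q\geq1$, the condition $\dist(K_n,L)<1/q$ says that there are a
point $z$, a word $w$ of length $n$ and an index $j$ such that $|z|<2R$, the
point $z$ has itinerary $w$, and $|h_j(T_wz)|<1/q$. For fixed $z$, $w$ and $j$,
these are, by \eqref{eq:cones}, finitely many strict inequalities between
continuous functions of $(P,\la)$. So the condition defines an open set of
pairs, and $\EE$ is the intersection of these sets over all $n$ and $q$. Hence
$\EE$ is a Borel set, and it has Lebesgue measure zero. \qed

\end{document}
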